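\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[A short derivation of the Landau--Pekar equations]{A short derivation of the Landau--Pekar equations for a strongly coupled polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

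\begin{abstract}
Frank and Gang showed that the Landau--Pekar equations, together with an explicit one-phonon correction, approximate the dynamics of a strongly coupled polaron up to second order in the inverse coupling constant. We give a short proof of their theorem, based on Young's inequality and the dispersion of the free Schr\"odinger group. It applies to all Pekar product states of finite energy.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Setting of the problem}

Fr\"ohlich's polaron \cite{Fr} consists of one electron and the quantized polarization field of an ionic crystal. Landau and Pekar \cite{LaPe} described its motion by a non-linear system in which the field is classical, and Frank and Gang \cite{FG} derived this system from the quantum dynamics when the coupling constant $\alpha$ is large. Their proof is long, mainly because the form factor of the interaction is not square integrable. Here we give a short and self-contained proof of their theorem.

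Let $\cF=\bigoplus_{n\geq0}\cF_n$ be the bosonic Fock space over $\cL^2=\cL^2(\R^3)$, with vacuum $\Omega$. In strong coupling units the Fr\"ohlich Hamiltonian in $\cL^2\otimes\cF$ is
\begin{equation}
H=-\Delta+\int_{\R^3}\left[e^{-ik\cdot x}b_k+e^{ik\cdot x}b_k^*\right]\frac{dk}{|k|}+\int_{\R^3}b_k^*b_k\,dk\,,
\end{equation}
where $[b_k,b_{k'}^*]=\alpha^{-2}\delta(k-k')$ and $[b_k,b_{k'}]=0$. It is defined through its quadratic form; see Subsection \ref{sec:dyn}. With the Weyl operators $W(f)=e^{b^*(f)-b(f)}$, we study
$$
\Psi_t:=e^{-iHt}\,\psi_0\otimes W(\alpha^2\phi_0)\Omega\,.
$$
The Landau--Pekar equations are
\begin{equation}\label{eq:LP}
i\partial_t\psi_t=(-\Delta+V_{\phi_t})\psi_t\,,\qquad i\alpha^2\partial_t\phi_t=\phi_t+\sigma_{\psi_t}\,,
\end{equation}
where
$$
V_\phi(x):=2\re\int_{\R^3}e^{-ik\cdot x}\phi(k)\,\frac{dk}{|k|}\,,\qquad
\sigma_\psi(k):=\frac1{|k|}\int_{\R^3}|\psi(x)|^2e^{ik\cdot x}\,dx\,.
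$$
Inner products are antilinear in the first argument, and a subscript $\cL^2$ or $\cF$ marks a partial inner product. Norms without subscript are those of $\cL^2$, $\cF$ or $\cL^2\otimes\cF$. The Sobolev spaces on $\R^3$ are denoted by $\cH^m$.

\subsection{Main result}

We only require the initial state to have finite energy.

\begin{assumption}\label{ass}
$\psi_0\in\cH^1$ with $\|\psi_0\|=1$, and $\phi_0\in\cL^2$.
\end{assumption}

From now on $(\psi_t,\phi_t)$ is the solution of \eqref{eq:LP} with these data (see Lemma \ref{lem:LP}). Constants $C$, as well as those implicit in $\lesssim$, depend at most on $\|\psi_0\|_{\cH^1}$ and $\|\phi_0\|$. We first state the result for the reduced density matrices $\gamma_t^{\rm particle}:=\tr_\cF|\Psi_t\rangle\langle\Psi_t|$ and $\gamma_t^{\rm field}:=\tr_{\cL^2}|\Psi_t\rangle\langle\Psi_t|$.

\begin{theorem}\label{thm:dm}
Under Assumption \ref{ass}, for all $\alpha\geq1$ and $t\in[-\alpha,\alpha]$,
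\begin{align*}
\tr_{\cL^2}\left|\gamma_t^{\rm particle}-|\psi_t\rangle\langle\psi_t|\right|&\leq C\alpha^{-2}(1+t^2)\,,\\
\tr_{\cF}\left|\gamma_t^{\rm field}-|W(\alpha^2\phi_t)\Omega\rangle\langle W(\alpha^2\phi_t)\Omega|\right|&\leq C\alpha^{-2}(1+t^2)\,.
\end{align*}
\end{theorem}

This is a consequence of an expansion of $\Psi_t$ itself. Put
$$
\omega(t):=\alpha^2\im\langle\phi_t,\partial_t\phi_t\rangle+\|\phi_t\|^2\,,\qquad
U_t:=e^{-i\int_0^t\omega(s)\,ds}\,W(\alpha^2\phi_t)\,,
$$
and let $\chi_t(x,k)$ solve the linear equation
\begin{equation}\label{eq:chi}
i\partial_t\chi_t=(-\Delta_x+V_{\phi_t}(x))\chi_t+\left(\frac{e^{ik\cdot x}}{|k|}-\sigma_{\psi_t}(k)\right)\psi_t(x)\,,\qquad\chi_0=0\,.
\end{equation}
We will see that there is a unique solution in $\cL^2\otimes\cL^2=\cL^2\otimes\cF_1$, so $\chi_t$ is a state with exactly one phonon. Our main result is the following.

\begin{theorem}\label{thm:main}
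Under Assumption \ref{ass}, write
\begin{equation}
\Psi_t=e^{-i\int_0^t\omega(s)\,ds}\,\psi_t\otimes W(\alpha^2\phi_t)\Omega+R(t)\,.
\end{equation}
Then, for all $\alpha\geq1$ and $t\in[-\alpha,\alpha]$,
\begin{align}
\left\|\left\langle\Omega,W^*(\alpha^2\phi_t)R(t)\right\rangle_\cF\right\|&\leq C\alpha^{-2}|t|(1+|t|)\,,\label{eq:main1}\\
\left\|\left\langle\psi_t,W^*(\alpha^2\phi_t)R(t)\right\rangle_{\cL^2}\right\|&\leq C\alpha^{-2}|t|(1+|t|)\,,\label{eq:main2}\\
\|R(t)\|&\leq C\alpha^{-1}(1+|t|)\,.\label{eq:main3}
\end{align}
More precisely, $R(t)=R_1(t)+R_2(t)$ with $R_1(t):=\alpha^{-1}U_t\chi_t$, where
\begin{equation}\label{eq:orth}
\left\langle\Omega,W^*(\alpha^2\phi_t)R_1(t)\right\rangle_\cF=0\,,\qquad
\left\langle\psi_t,W^*(\alpha^2\phi_t)R_1(t)\right\rangle_{\cL^2}=0
\end{equation}
and
\begin{equation}\label{eq:R12}
\|R_1(t)\|\leq C\alpha^{-1}(1+|t|)\,,\qquad\|R_2(t)\|\leq C\alpha^{-2}|t|(1+|t|)\,.
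\end{equation}
\end{theorem}

Theorems \ref{thm:dm} and \ref{thm:main} contain Theorems 1.2 and 1.3 of \cite{FG}. There it is assumed that $\psi_0\in\cH^4$ and $(1+k^2)^{3/2}\phi_0\in\cL^2$, and the two quantities in \eqref{eq:orth} are bounded by $C\alpha^{-2}t^2$ rather than zero. The explicit term $R_1$ in \cite{FG} differs slightly from ours. In Appendix \ref{app:FG} we check that it may be used as well.

\subsection{Comparison with earlier results}

Frank and Schlein \cite{FS} obtained a first order approximation in which the field is frozen. They control the singular interaction by the commutator method of Lieb and Yamazaki \cite{LiYa}. To reach second order, Frank and Gang \cite{FG} apply Duhamel's formula twice. This gives six integrals, which are split into about twenty terms. The singular ones are estimated by repeated integration by parts in space and time, for which $\cH^4$ regularity has to be propagated along \eqref{eq:LP}.

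Griesemer \cite{Gr} found a short argument, based on the Dirac--Frenkel principle, for the weaker estimate $\|R(t)\|\leq C|t/\alpha|^{1/2}$. It does not give the second order bounds. The papers \cite{Gr,LRSS,Mi,LMRSS} also reach longer times, up to order $\alpha^2$, but they assume for this that $\psi_0$ is the ground state of $-\Delta+V_{\phi_0}$ and they use the spectral gap. As far as we know, the proof in \cite{FG} has remained the only proof of its main theorem.

Our argument rests on one observation. In position space the form factor is a multiple of $|x-y|^{-2}$. By Young's inequality, creating a phonon therefore produces a source term to which a Strichartz estimate in the electron variable applies. It follows that each $n$-phonon component of $U_t^*\Psi_t$ with $n\geq1$ is bounded by a small factor times itself and its two neighbours. Energy conservation gives a crude bound on all components, and we insert it twice. The components with two or more phonons are then controlled together by conservation of the total norm. No commutator method or dressing transformation is involved, and no regularity beyond the energy space is needed.

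Several ingredients come from earlier work. Removing the classical field by a Weyl operator goes back to Hepp \cite{He}. We take the form of the theorems, the phase $\omega$, the cancellation behind \eqref{eq:orth} and the argument of Appendix \ref{app:dm} from \cite{FG}, and the use of energy conservation from \cite{FS}. Section \ref{sec:linear} is an elementary case of the theory of Strichartz \cite{St}, Ginibre and Velo \cite{GiVe} and Yajima \cite{Ya}. The idea of obtaining number estimates in Fock space from Strichartz estimates and mixed-norm bounds on creation operators is due to Breteaux and Nier \cite{BrNi}, who used it for waves in a Gaussian random potential.

\section{Outline of the proof}

\subsection{The interaction in position space}

Let $\epsilon:=\alpha^{-1}\leq1$. The operators $a_k:=\alpha b_k$ satisfy the usual commutation relations, and $N:=\int a_k^*a_k\,dk$ equals $n$ on $\cF_n$. We describe the phonons in position space by means of the unitary map $f\mapsto(2\pi)^{-3/2}\int e^{-ik\cdot y}f(k)\,dk$, without changing the names of $\phi$, $\sigma$ and $\chi$. The form factor $e^{ik\cdot x}/|k|$ becomes $g_x(y):=g(x-y)$ with $g(y):=\sqrt{2/\pi}\,|y|^{-2}$. Thus
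$$
H=-\Delta+\epsilon^2N+\epsilon\left(a(g_x)+a^*(g_x)\right),\qquad V_\phi=2\re\,g*\phi\,,\qquad\sigma_\psi=g*|\psi|^2\,.
$$

We fix the dual exponents $q=18/5$ and $q'=18/13$ and work with the mutually dual spaces
$$
X:=\cL^2\cap\cL^q\,,\qquad Y:=\cL^2+\cL^{q'}\,,
$$
normed by $\max\{\|u\|,\|u\|_q\}$ and $\inf\{\|f_1\|+\|f_2\|_{q'}:f=f_1+f_2\}$. Since $q'<3/2$, splitting $g$ at $|y|=1$ shows that
$$
g\in Y\,.
$$
What matters is that $3<q<6$. The particular value is chosen to produce the factor $|t|$ in \eqref{eq:R12}.

For a function $v(x,\mathbf y)$ that is symmetric in $\mathbf y=(y_1,\ldots,y_n)$, we put
$$
\|v\|_X^2:=\int_{\R^{3n}}\|v(\cdot,\mathbf y)\|_X^2\,d\mathbf y\,,\qquad
\|v\|_Y^2:=\int_{\R^{3n}}\|v(\cdot,\mathbf y)\|_Y^2\,d\mathbf y\,,
$$
and we call the corresponding spaces $X_n$ and $Y_n$. Then $|\langle v,w\rangle|\leq\|v\|_X\|w\|_Y$. By Sobolev's inequality, for every $\eta>0$,
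\begin{equation}\label{eq:sob}
\|v\|_Y\leq\|v\|\leq\|v\|_X\leq\eta\|\nabla_xv\|+C_\eta\|v\|\,.
\end{equation}
In particular, $Y_n\subset\cH^{-1}\otimes\cF_n$. All our bounds on the interaction come from the next lemma.

\begin{lemma}\label{lem:young}
If $f\in Y$ and $u\in\cL^2$, then $\int_{\R^3}\|f(\cdot-y)u\|_Y^2\,dy\leq\|f\|_Y^2\|u\|^2$.
\end{lemma}

\begin{proof}
For $1\leq p\leq2$, Young's inequality gives
$$
\int_{\R^3}\|f(\cdot-y)u\|_p^2\,dy=\big\||f(-\,\cdot)|^p*|u|^p\big\|_{2/p}^{2/p}\leq\|f\|_p^2\|u\|^2\,.
$$
Write $f=f_1+f_2$, and use this with $p=2$ for $f_1$ and with $p=q'$ for $f_2$.
\end{proof}

\begin{corollary}\label{cor:bounds}
Whenever the right sides are finite, $n$-phonon states $v$, $(n+1)$-phonon states $w$ and functions $\phi,u_1,u_2$ on $\R^3$ satisfy
\begin{gather}
\|a^*(g_x)v\|_Y\leq\sqrt{n+1}\,\|g\|_Y\|v\|\,,\qquad\|a(g_x)w\|\leq\sqrt{n+1}\,\|g\|_Y\|w\|_X\,,\label{eq:a}\\
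\|(g*\phi)v\|_Y\leq\|g\|_Y\|\phi\|\|v\|\,,\qquad\|(g*\phi)v\|\leq\|g\|_Y\|\phi\|\|v\|_X\,,\label{eq:V}\\
\|g*(\overline{u_1}u_2)\|\leq\|g\|_Y\|u_1\|_X\|u_2\|\,.\label{eq:sigma}
\end{gather}
The same holds with any real, even function in $Y$ in place of $g$.
\end{corollary}

\begin{proof}
The function $\sqrt{n+1}\,a^*(g_x)v$ is the sum of the $n+1$ terms
$$
g(x-y_j)\,v(x,y_1,\ldots,y_{j-1},y_{j+1},\ldots,y_{n+1})\,,
$$
and by the lemma each has $Y$-norm at most $\|g\|_Y\|v\|$. The first bound in \eqref{eq:V} follows from the lemma and the Schwarz inequality, since $(g*\phi)u=\int\phi(y)g(\cdot-y)u\,dy$. In both lines the second bound is dual to the first. Finally, $|g*(\overline{u_1}u_2)(y)|\leq\|u_1\|_X\|g(\cdot-y)u_2\|_Y$, which gives \eqref{eq:sigma}.
\end{proof}

\subsection{Well-posedness of the two dynamics}\label{sec:dyn}

Let $H_0:=-\Delta+\epsilon^2N$, with form domain $\cQ$. For $\Theta=(\Theta^{(n)})\in\cQ$, the bounds \eqref{eq:a} and \eqref{eq:sob} give
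$$
\epsilon\sum_{n\geq0}\left|\langle\Theta^{(n)},a(g_x)\Theta^{(n+1)}\rangle\right|\leq\|g\|_Y\,\|\epsilon(N+1)^{1/2}\Theta\|\left(\eta\|\nabla\Theta\|+C_\eta\|\Theta\|\right).
$$
Taking $\eta$ small, we obtain, uniformly in $\alpha\geq1$,
\begin{equation}\label{eq:form}
\tfrac12H_0-C\leq H\leq\tfrac32H_0+C\,.
\end{equation}
So the form of $H$ is closed on $\cQ$ and defines a self-adjoint operator.

We use the following textbook facts about $W_\phi:=W(\alpha^2\phi)=e^{\alpha(a^*(\phi)-a(\phi))}$; see \cite[Section 5.2.1]{BrRo}. These operators are unitary, strongly continuous in $\phi\in\cL^2$, preserve the domain of $N^{1/2}$, and satisfy
$$
W_\phi^*a(f)W_\phi=a(f)+\alpha\langle f,\phi\rangle\,,\qquad W_{\phi+f}=e^{i\alpha^2\im\langle\phi,f\rangle}W_\phi W_f\,.
$$
The first relation implies, in the sense of forms on $\cQ$,
\begin{equation}\label{eq:shift}
W_\phi^*HW_\phi=H+V_\phi+\|\phi\|^2+\epsilon\left(a(\phi)+a^*(\phi)\right).
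\end{equation}
(This is immediate if $g$ is replaced by $g1_{\{|y|>\kappa\}}\in\cL^2$. The truncations converge in $Y$ as $\kappa\to0$, so both sides converge by Corollary \ref{cor:bounds}.) The second relation implies that, for a $C^1$ curve $\phi_t$ in $\cL^2$ and on the domain of $N^{1/2}$,
\begin{equation}\label{eq:dW}
\partial_tW_{\phi_t}=W_{\phi_t}\left[\alpha\left(a^*(\partial_t\phi_t)-a(\partial_t\phi_t)\right)+i\alpha^2\im\langle\phi_t,\partial_t\phi_t\rangle\right].
\end{equation}

For normalized $\psi\in\cH^1$, the expectation of $H$ in $\psi\otimes W_\phi\Omega$ is
$$
\mathcal E(\psi,\phi):=\|\nabla\psi\|^2+\langle\psi,V_\phi\psi\rangle+\|\phi\|^2\,,
$$
and that of $H_0$ is $\|\nabla\psi\|^2+\|\phi\|^2$. About the Landau--Pekar equations we need only the following standard fact, which we prove in Appendix \ref{app:LP} for completeness.

\begin{lemma}\label{lem:LP}
Under Assumption \ref{ass}, the system \eqref{eq:LP} has a unique solution in $C(\R;\cH^1\times\cL^2)$. It satisfies $\phi\in C^1(\R;\cL^2)$ and, for all $t\in\R$ and $\alpha\geq1$,
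$$
\|\psi_t\|=1\,,\qquad\|\psi_t\|_{\cH^1}+\|\phi_t\|+\|\sigma_{\psi_t}\|\lesssim1\,.
$$
\end{lemma}

\subsection{Decomposition of the solution}

We abbreviate
$$
h_t:=-\Delta+V_{\phi_t}\,,\qquad A_t:=a(g_x)-a(\sigma_{\psi_t})\,,
$$
and identify $\cL^2\otimes\cF_0$ with $\cL^2$. Then \eqref{eq:chi} reads $i\partial_t\chi_t=h_t\chi_t+A_t^*\psi_t$. By \eqref{eq:a}, \eqref{eq:sob} and Lemma \ref{lem:LP}, on states with at most four phonons,
\begin{equation}\label{eq:A}
\|A_tv\|_Y+\|A_t^*v\|_Y\lesssim\|v\|_X\,.
\end{equation}

\begin{proposition}\label{prop:hier}
Let $\xi_t^{(n)}$ be the $n$-phonon component of $\xi_t:=U_t^*\Psi_t$, and let $\xi_t^{(-1)}:=0$. Then $\xi^{(n)}\in C(\R;\cH^1\otimes\cF_n)$,
\begin{equation}\label{eq:apriori}
\|\xi_t^{(n)}\|_X\lesssim1\,,
\end{equation}
and, in $\cH^{-1}\otimes\cF_n$,
\begin{equation}\label{eq:hier}
i\partial_t\xi_t^{(n)}=h_t\xi_t^{(n)}+\epsilon\left(A_t^*\xi_t^{(n-1)}+\epsilon n\,\xi_t^{(n)}+A_t\xi_t^{(n+1)}\right).
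\end{equation}
\end{proposition}

\begin{proof}
Since $\Psi_0\in\cQ$, the vector $\Psi_t$ is continuous in $\cQ$ and has constant energy $\mathcal E(\psi_0,\phi_0)\lesssim1$. Hence $\|\nabla\Psi_t\|\lesssim1$ by \eqref{eq:form}. The strongly continuous unitaries $U_t$ commute with $\nabla_x$. This gives the continuity of $\xi^{(n)}$ and, with \eqref{eq:sob}, the bound \eqref{eq:apriori}.

By \eqref{eq:dW}, the equation for $\phi_t$ and the definition of $\omega$,
\begin{equation}\label{eq:dU}
i\partial_tU_t=U_t\left[\|\phi_t\|^2+\epsilon\left(a(\phi_t+\sigma_{\psi_t})+a^*(\phi_t+\sigma_{\psi_t})\right)\right].
\end{equation}
For $\Theta\in\cQ$ we have $U_t\Theta\in\cQ$, so \eqref{eq:shift} and \eqref{eq:dU} yield, in the form sense,
$$
i\frac d{dt}\langle\Theta,\xi_t\rangle=\langle U_t\Theta,H\Psi_t\rangle-\langle i\partial_tU_t\Theta,\Psi_t\rangle
=\left\langle\Theta,\left(h_t+\epsilon^2N+\epsilon(A_t+A_t^*)\right)\xi_t\right\rangle.
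$$
Taking $\Theta\in\cH^1\otimes\cF_n$ gives \eqref{eq:hier}.
\end{proof}

We now write
\begin{equation}\label{eq:decomp}
\xi_t=\psi_t\otimes\Omega+\epsilon\chi_t+D_0(t)+D_1(t)+D_2(t)
\end{equation}
with
$$
D_0(t):=\xi_t^{(0)}-\psi_t\,,\qquad D_1(t):=\xi_t^{(1)}-\epsilon\chi_t\,,\qquad D_2(t):=\sum_{n\geq2}\xi_t^{(n)}\,.
$$

\subsection{Reduction of the proof of the main result}

We treat positive times; for negative times, replace $[0,T]$ by $[-T,0]$ throughout. For $T>0$ let $\cX:=L^2(0,T;X_n)$ and $\cY:=L^2(0,T;Y_n)$, where $n$ will be clear from the context, and put
$$
\rho:=T^{1/3}(1+T)^{2/3}\,.
$$
Given $F\in\cY$, a \emph{solution with source $F$} is a function $v\in C([0,T];\cL^2\otimes\cF_n)$ that satisfies
$$
i\partial_tv_t=h_tv_t+F_t
$$
in $\cH^{-2}\otimes\cF_n$, in integrated form. Equivalently,
\begin{equation}\label{eq:mild}
v_t=e^{it\Delta}v_0-i\int_0^te^{i(t-s)\Delta}\left(V_{\phi_s}v_s+F_s\right)ds\,.
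\end{equation}
The following linear estimate is proved in Section \ref{sec:linear}. It uses only that $\phi_t$ is continuous in $\cL^2$ with $\|\phi_t\|\lesssim1$.

\begin{proposition}\label{prop:lin}
For every $v_0\in\cL^2\otimes\cF_n$ and $F\in\cY$ there is a unique solution $v$ with source $F$, and $v\in\cX$. If $w$ is a solution with source $G\in\cY$, then
\begin{equation}\label{eq:flux}
\langle w_t,v_t\rangle=\langle w_0,v_0\rangle+i\int_0^t\left(\langle G_s,v_s\rangle-\langle w_s,F_s\rangle\right)ds\,.
\end{equation}
If $v_0=0$, then
\begin{equation}\label{eq:lin}
\|v\|_\cX\lesssim\rho\,\|F\|_\cY\,,\qquad\sup_{0\leq t\leq T}\|v_t\|\lesssim\rho^{1/2}\|F\|_\cY\,.
\end{equation}
\end{proposition}

In particular, $\chi$ is well defined. From this proposition we shall deduce

\begin{theorem}\label{thm:D}
Let $0\leq t\leq T\leq\alpha$. Then $\langle\psi_t,\chi_t\rangle_{\cL^2}=0$ and
$$
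\|\chi_t\|\lesssim1+T\,,\qquad\|D_j(t)\|\lesssim\epsilon^2\,T(1+T)\quad\text{for}\ j=0,1,2\,.
$$
\end{theorem}

This implies Theorem \ref{thm:main}. Indeed, \eqref{eq:decomp} shows that $R_2=U_t(D_0+D_1+D_2)$, so the choice $T=t$ gives \eqref{eq:R12}. The first identity in \eqref{eq:orth} holds because $\chi_t$ has one phonon, and the second is part of Theorem \ref{thm:D}. The bounds \eqref{eq:main1}--\eqref{eq:main3} follow at once from \eqref{eq:orth} and \eqref{eq:R12}.

\section{Bounds on $D_0$, $D_1$ and $D_2$}

In this section we prove Theorem \ref{thm:D}. The small parameter is
$$
\delta:=\epsilon\rho\leq\epsilon(1+T)\leq2\,.
$$

\subsection*{Bounds on the first phonon sectors}

Let $s_n:=\|\xi^{(n)}\|_\cX$. For $n\geq1$ we have $\xi_0^{(n)}=0$, so \eqref{eq:hier}, \eqref{eq:A} and \eqref{eq:lin} give
\begin{equation}\label{eq:rec}
s_n\lesssim\delta\left(s_{n-1}+s_n+s_{n+1}\right)\qquad\text{for}\ n=1,2,3\,.
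\end{equation}
By \eqref{eq:apriori}, $s_n\lesssim\sqrt T$ for all $n$. Inserting this into \eqref{eq:rec}, and then inserting the result into \eqref{eq:rec} with $n=2$, we find
\begin{equation}\label{eq:s}
s_1+s_2+s_3\lesssim\delta\sqrt T\,,\qquad s_2\lesssim\delta^2\sqrt T\,.
\end{equation}

\subsection*{Bounds on $D_0$ and $D_1$}

Both functions vanish at $t=0$. By \eqref{eq:hier}, \eqref{eq:LP} and \eqref{eq:chi}, they are solutions with the sources
$$
F_0=\epsilon A\xi^{(1)}\,,\qquad F_1=\epsilon\left(A^*D_0+\epsilon\xi^{(1)}+A\xi^{(2)}\right),
$$
respectively. By \eqref{eq:A} and \eqref{eq:s}, $\|F_0\|_\cY\lesssim\epsilon\delta\sqrt T$. Therefore $\|D_0\|_\cX\lesssim\delta^2\sqrt T$ by \eqref{eq:lin}, and so $\|F_1\|_\cY\lesssim\epsilon\delta\sqrt T$ as well. The second bound in \eqref{eq:lin} now gives
$$
\|D_0(t)\|+\|D_1(t)\|\lesssim\rho^{1/2}\epsilon\delta\sqrt T=\epsilon^2\,T(1+T)\,.
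$$

\subsection*{Bound on $D_2$}

We apply \eqref{eq:flux} with $w=v=\xi^{(0)}$ and with $w=v=\xi^{(1)}$, and add the results. The terms that couple these two sectors cancel, and $\epsilon^2\xi^{(1)}$ does not contribute. Since $\|\xi_t\|=1$, what remains is
$$
\|D_2(t)\|^2=1-\|\xi_t^{(0)}\|^2-\|\xi_t^{(1)}\|^2=-2\epsilon\im\int_0^t\langle\xi_s^{(1)},A_s\xi_s^{(2)}\rangle\,ds\,.
$$
By \eqref{eq:A} and \eqref{eq:s},
$$
\|D_2(t)\|^2\lesssim\epsilon s_1s_2\lesssim\epsilon\delta^3\,T=\epsilon^4\,T^2(1+T)^2\,.
$$

\subsection*{Bound on $\chi$ and the orthogonality relation}

By \eqref{eq:A} and Lemma \ref{lem:LP}, $\|A^*\psi\|_\cY\lesssim\sqrt T$. Hence $\|\chi_t\|\lesssim\sqrt{\rho T}\leq1+T$ by \eqref{eq:lin}. For $f\in\cF_1$, the function $\psi_t\otimes f$ is a solution with source zero, so \eqref{eq:flux} gives
$$
\langle\psi_t\otimes f,\chi_t\rangle=-i\int_0^t\langle\psi_s\otimes f,A_s^*\psi_s\rangle\,ds=0\,.
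$$
The integrand vanishes because $\langle\psi_s,A_s^*\psi_s\rangle_{\cL^2}=g*|\psi_s|^2-\sigma_{\psi_s}=0$. This completes the proof of Theorem \ref{thm:D}.\qed

\section{Proof of the linear estimate}\label{sec:linear}

We begin with a local Strichartz estimate for the free equation, and include its short proof.

\begin{lemma}\label{lem:str}
Let $I=[t_0,t_0+\tau]$ with $0<\tau\leq1$, let $u\in\cL^2\otimes\cF_n$ and $F\in L^2(I;Y_n)$. Then $v_t:=e^{i(t-t_0)\Delta}u-i\int_{t_0}^te^{i(t-s)\Delta}F_s\,ds$ is continuous in $\cL^2\otimes\cF_n$, and
$$
\sup_{t\in I}\|v_t\|+\tau^{-1/6}\|v\|_{L^2(I;X_n)}\lesssim\|u\|+\tau^{1/6}\|F\|_{L^2(I;Y_n)}\,.
$$
\end{lemma}

\begin{proof}
It is enough to treat $n=0$: the general case follows by squaring the bound for fixed $\mathbf y$ and integrating over $\mathbf y$. Interpolation between unitarity and the $\cL^1\to\cL^\infty$ bound gives $\|e^{it\Delta}f\|_q\leq|t|^{-2/3}\|f\|_{q'}$. By Young's inequality in time,
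\begin{equation}\label{eq:str1}
\left\|\int_I\|e^{i(t-s)\Delta}F_s\|_q\,ds\right\|_{L^2(I,dt)}\leq6\tau^{1/3}\|F\|_{L^2(I;\cL^{q'})}\,.
\end{equation}
For every interval $J\subset I$ it follows, first for $F$ with values in $\cL^2\cap\cL^{q'}$ and then by density, that
\begin{equation}\label{eq:str2}
\left\|\int_Je^{-is\Delta}F_s\,ds\right\|^2=\int_J\int_J\langle F_t,e^{i(t-s)\Delta}F_s\rangle\,ds\,dt\leq6\tau^{1/3}\|F\|_{L^2(I;\cL^{q'})}^2\,.
\end{equation}
By duality, $\|e^{it\Delta}u\|_{L^2(I;\cL^q)}\lesssim\tau^{1/6}\|u\|$. Since also $\|v\|_{L^2(I;\cL^2)}\leq\tau^{1/6}\sup_I\|v_t\|$, this proves the lemma for $F=0$.

Now let $u=0$. If $F\in L^2(I;\cL^{q'})$, the bound follows from \eqref{eq:str1} and \eqref{eq:str2}. If $F\in L^2(I;\cL^2)$, it follows from the case $F=0$ and Minkowski's inequality, since $\int_I\|F_s\|\,ds\leq\tau^{1/6}\|F\|_{L^2(I;\cL^2)}$. A general $F$ is a sum of two such functions with norms $\lesssim\|F\|_{L^2(I;Y)}$. Finally, $v$ is clearly continuous if $F\in L^2(I;\cL^2\otimes\cF_n)$, and such $F$ are dense.
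\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
By \eqref{eq:V}, $\|V_{\phi_s}v_s\|_Y\lesssim\|v_s\|$. So, by Lemma \ref{lem:str}, the right side of \eqref{eq:mild} is a contraction in $C(I;\cL^2\otimes\cF_n)$ on intervals $I$ of a fixed small length. Iterating, we obtain a unique solution on $[0,T]$, and the lemma shows that $v\in\cX$.

If there is no potential and the sources lie in $L^2(0,T;\cL^2\otimes\cF_n)$, then \eqref{eq:flux} is the product rule for $\langle e^{-it\Delta}w_t,e^{-it\Delta}v_t\rangle$. By Lemma \ref{lem:str} and density, it extends to sources in $\cY$. We apply it to the sources $V_\phi v+F$ and $V_\phi w+G$. The potential drops out because it is real, and this proves \eqref{eq:flux} in general.

Now let $v_0=0$ and $M:=\sup_{0\leq t\leq T}\|v_t\|$. By \eqref{eq:flux} with $w=v$,
\begin{equation}\label{eq:M}
M^2\leq2\|v\|_\cX\|F\|_\cY\,.
\end{equation}
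Divide $[0,T]$ into $m=\lceil T\rceil$ intervals $I$ of length $\tau=T/m\leq1$. On each of them, Lemma \ref{lem:str} with the source $V_\phi v+F$ gives
$$
\|v\|_{L^2(I;X_n)}^2\lesssim\tau^{1/3}M^2+\tau^{2/3}\|F\|_{L^2(I;Y_n)}^2\,.
$$
We sum over $I$. Since $\tau^{1/3}\leq m\tau^{1/3}=T^{1/3}m^{2/3}\leq\rho$, we obtain from \eqref{eq:M}
$$
\|v\|_\cX^2\lesssim\rho\,\|v\|_\cX\|F\|_\cY+\rho^2\|F\|_\cY^2\,.
$$
This implies the first bound in \eqref{eq:lin}, and the second then follows from \eqref{eq:M}.
\end{proof}

\appendix

\section{Well-posedness of the Landau--Pekar equations}\label{app:LP}

Lemma \ref{lem:LP} is known; see \cite{FG}, and \cite{Ga} for an extension to $\cL^2\times\cL^2$. Here is a proof with the tools above.

\begin{proof}[Proof of Lemma \ref{lem:LP}]
Plancherel's theorem gives $\|\nabla V_\phi\|\lesssim\|\phi\|$, and therefore $\|(\nabla V_\phi)u\|_{3/2}\lesssim\|\phi\|\|u\|_6$. Since $\cL^{3/2}\subset Y$, it follows with \eqref{eq:V} that
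\begin{equation}\label{eq:VH1}
\|V_\phi u\|+\|\nabla(V_\phi u)\|_Y\lesssim\|\phi\|\|u\|_{\cH^1}\,.
\end{equation}
By \eqref{eq:sigma}, $\psi\mapsto\sigma_\psi$ is Lipschitz from bounded subsets of $\cH^1$ to $\cL^2$. Hence, by Lemma \ref{lem:str} applied to $\psi$ and $\nabla\psi$, the integral form of \eqref{eq:LP} defines a contraction on a ball in $C([-\tau,\tau];\cH^1\times\cL^2)$, with $\tau$ depending only on the norm of the data. This gives a unique maximal solution. It satisfies $\nabla\psi\in L^2_{\rm loc}(X)$ by the same lemma, and $\psi\in C^1(\cH^{-1})$, $\phi\in C^1(\cL^2)$ by the equations. In particular, $\|\psi_t\|$ is constant.

To see that $\mathcal E$ is conserved, let $J:=e^{\eta\Delta}$ and $u_t:=J\psi_t$. Then $i\partial_tu_t=h_tu_t+c_t$ with $c_t:=(J-1)V_{\phi_t}\psi_t-V_{\phi_t}(J-1)\psi_t$, so
$$
\frac d{dt}\langle u_t,h_tu_t\rangle=\langle u_t,V_{\partial_t\phi_t}u_t\rangle+2\im\left(\langle\nabla u_t,\nabla c_t\rangle+\langle V_{\phi_t}u_t,c_t\rangle\right).
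$$
In each of $\cL^2$, $\cH^1$, $X$ and $Y$, the operator $J$ is a contraction that tends strongly to $1$ as $\eta\to0$. By \eqref{eq:VH1}, $\|c_t\|+\|\nabla c_t\|_Y\to0$, boundedly on compact time intervals, while $\|\nabla u_t\|_X\leq\|\nabla\psi_t\|_X$ is locally integrable. Integrating in $t$ and using dominated convergence, we find
$$
\frac d{dt}\mathcal E(\psi_t,\phi_t)=\langle\psi_t,V_{\partial_t\phi_t}\psi_t\rangle+\frac d{dt}\|\phi_t\|^2=2\re\langle\sigma_{\psi_t}+\phi_t,\partial_t\phi_t\rangle=0\,.
$$
Evaluating \eqref{eq:form} in product states now gives $\|\psi_t\|_{\cH^1}+\|\phi_t\|\lesssim1$, so the solution is global. The bound on $\sigma_{\psi_t}$ follows from \eqref{eq:sigma}.
\end{proof}

\section{Reduced density matrices}\label{app:dm}

\begin{proof}[Proof of Theorem \ref{thm:dm}]
We follow \cite{FG}. Write $\xi_t=\psi_t\otimes\Omega+r$ with $r=U_t^*R(t)$, and let $r_0:=\langle\Omega,r\rangle_\cF$. Since $U_t$ acts only on the field,
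$$
\gamma_t^{\rm particle}-|\psi_t\rangle\langle\psi_t|=|\psi_t\rangle\langle r_0|+|r_0\rangle\langle\psi_t|+\tr_\cF|r\rangle\langle r|\,.
$$
The trace norm of the right side is at most $2\|r_0\|+\|r\|^2$, which is $\lesssim\alpha^{-2}(1+t^2)$ by \eqref{eq:main1} and \eqref{eq:main3}. Exchanging the two tensor factors and using \eqref{eq:main2}, we get the same bound for $U_t^*\gamma_t^{\rm field}U_t-|\Omega\rangle\langle\Omega|$.
\end{proof}

\section{The correction term of Frank and Gang}\label{app:FG}

This appendix is not needed for the proofs above. In our notation, the explicit first order term in \cite{FG} is
$$
R_1^{\rm FG}(t)=-i\epsilon\int_0^te^{-i(h_t+\|\phi_t\|^2)(t-s)}\,U_sA_s^*\psi_s\,ds\,,
$$
with the integral taken in $\cH^{-1}\otimes\cF$. Together with Theorem \ref{thm:main}, the next proposition shows that their decomposition $R=R_1^{\rm FG}+(R_2-E)$ also obeys all the bounds stated in \cite[Theorem 1.3]{FG}, now under Assumption \ref{ass}.

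\begin{proposition}
For $|t|\leq\alpha$, the difference $E(t):=R_1^{\rm FG}(t)-R_1(t)$ satisfies $\|E(t)\|\lesssim\epsilon^2|t|(1+|t|)$ and
$$
\left\|\langle\Omega,W_{\phi_t}^*E(t)\rangle_\cF\right\|+\left\|\langle\psi_t,W_{\phi_t}^*E(t)\rangle_{\cL^2}\right\|\lesssim\epsilon^2t^2\,.
$$
\end{proposition}

\begin{proof}
Fix $t=T\in(0,\alpha]$. By \eqref{eq:V} and \eqref{eq:sob}, $h_T$ is self-adjoint on $\cH^2$ and its unitary group is uniformly bounded on $\cH^{\pm1}$. For $0\leq s\leq T$ put
$$
w_s:=-i\int_0^se^{-ih_T(T-r)}A_r^*\psi_r\,dr\,,\qquad Z_s:=e^{-i\|\phi_T\|^2(T-s)}U_s\,.
$$
Then $R_1^{\rm FG}(T)=\epsilon\int_0^TZ_s\,\partial_sw_s\,ds$, and an integration by parts gives
\begin{equation}\label{eq:E}
E(T)=\epsilon U_T(w_T-\chi_T)-\epsilon\int_0^T(\partial_sZ_s)w_s\,ds\,.
\end{equation}

The function $\tilde\chi_s:=e^{ih_T(T-s)}w_s$ solves the equation for $\chi_s$ with $h_T$ in place of $h_s$. Proposition \ref{prop:lin}, applied with this constant potential, gives $\|w_s\|=\|\tilde\chi_s\|\lesssim\sqrt{\rho T}$. The difference $\tilde\chi-\chi$ is a solution with source $V_{\phi_T-\phi_s}\tilde\chi_s$, and $\|\phi_T-\phi_s\|\lesssim\epsilon^2T$ by \eqref{eq:LP}. So \eqref{eq:V} and \eqref{eq:lin} yield $\|w_T-\chi_T\|\lesssim\epsilon^2\rho T^2$. The first term in \eqref{eq:E} therefore has norm $\lesssim\epsilon^2T^2$.

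By \eqref{eq:dU}, the operator $\partial_sZ_s:\cF_1\to\cF$ has norm $\lesssim\epsilon^2T+\epsilon\lesssim\epsilon$. Hence the second term in \eqref{eq:E} has norm $\lesssim\epsilon^2T(1+T)$. Since $\partial_sZ_s$ acts only on the field, the two partial inner products of this term are $\lesssim\epsilon^2T^2$ once we know that
$$
\|\langle\psi_T,w_s\rangle_{\cL^2}\|\lesssim s\,,\qquad\|\langle f,w_s\rangle_\cF\|\lesssim s\|f\|\quad\text{for}\ f\in\cF_1\,.
$$
The first bound holds because $\|e^{ih_T(T-r)}\psi_T\|_X\lesssim1$ and $\|A_r^*\psi_r\|_Y\lesssim1$. The second holds because $\langle f,A_r^*\psi_r\rangle_\cF=(g*\overline f-\langle f,\sigma_{\psi_r}\rangle)\psi_r$ has norm $\lesssim\|f\|$ by \eqref{eq:V}.
\end{proof}

\end{document}
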